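\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\begin{document}
\title{\bf Cycle factors with few cycles in digraphs under the Chv\'atal--Erd\H{o}s condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:}
A cycle factor of a digraph is a collection of disjoint directed cycles covering all its vertices. Every strongly $k$-connected digraph with independence number at most $k$ has a cycle factor, and Bessy asked whether it has one whose number of cycles is bounded by a function of $k$. We answer this question affirmatively, with a polynomial bound: there is always a cycle factor with $O(k^{38}\log^6(2k))$ cycles. A recent theorem of Zhou and Gao gives a bounded number of cycles when the connectivity is of order $k^{10}\log^3 k$. Our connectivity condition is best possible. With connectivity $k-1$ the number of cycles is unbounded, even among digraphs that have a cycle factor.

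\vspace{1ex}
\noindent{\bf Keywords:} digraph, connectivity, independence number, cycle factor

\vspace{1ex}
\noindent{\bf AMS subject classifications.} 05C20, 05C38, 05C40, 05C70}

\section{Introduction}

The \emph{independence number} $\alpha(D)$ of a digraph $D$ is the largest size of a vertex set that spans no arc. We call $D$ \emph{strongly $k$-connected} if it has more than $k$ vertices and $D-S$ is strongly connected whenever $|S|<k$. A \emph{cycle factor} of $D$ is a collection of vertex-disjoint directed cycles covering $V(D)$.

Chv\'atal and Erd\H{o}s \cite{CE} proved that a $k$-connected graph of order at least three with independence number at most $k$ is Hamiltonian. For digraphs, the same statement holds when $k=1$ by a theorem of Camion \cite{Ca}, but it already fails when $k=2$ (see the survey \cite{JO2}). Jackson and Ordaz showed that the hypothesis does give a cycle factor.

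\begin{theorem}\label{thm:JO}
\cite{JO1} Every strongly $k$-connected digraph $D$ with $\alpha(D)\le k$ has a cycle factor.
\end{theorem}

Theorem \ref{thm:JO} is a statement about matchings and gives no control over the number of cycles. On the other hand, Gallai and Milgram \cite{GM} partitioned every digraph $D$ into at most $\alpha(D)$ paths. Bessy and Thomass\'e \cite{BT} covered every nontrivial strongly connected digraph by at most $\alpha(D)$ cycles, which may intersect. Bessy asked whether the cycles can be both disjoint and few.

\begin{problem}\label{prob}
{\rm(Bessy \cite{Be}; see \cite[Problem 13.7.12]{BG})} Is there a function $f$ such that every strongly $k$-connected digraph $D$ with $\alpha(D)\le k$ has a cycle factor with at most $f(k)$ cycles?
\end{problem}

Progress so far has required stronger hypotheses. Let $\alpha_2(D)\ge\alpha(D)$ be the largest size of a vertex set spanning no cycle of length two. Jackson \cite{Ja} proved that connectivity large in terms of $\alpha_2(D)$ forces a Hamiltonian cycle, and Ai, Hao and Shi \cite{AHS} showed that connectivity linear in $\alpha_2(D)$ is enough. For the independence number itself, Zhou and Gao recently proved the following theorem. They point out that it gives a weaker version of the statement in Problem \ref{prob}.

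\begin{theorem}\label{thm:ZG}
\cite{ZG} Every strongly $\lceil10^{16}k^{10}\log^3(k+1)\rceil$-connected digraph $D$ with $\alpha(D)\le k$ has a Hamiltonian cycle.
\end{theorem}

We solve Problem \ref{prob}, and the function we obtain is bounded by a polynomial.

\begin{theorem}\label{thm:main}
There is a function $f(k)=O(k^{38}\log^6(2k))$ such that, for every $k\in\mathbb N$, every strongly $k$-connected digraph $D$ with $\alpha(D)\le k$ has a cycle factor with at most $f(k)$ cycles.
\end{theorem}

The connectivity in Theorem \ref{thm:main} cannot be lowered, even if a cycle factor is assumed to exist (see Proposition \ref{prop:sharp}). At lower connectivity some paths must be allowed, and each unit of connectivity saves one of the paths in the Gallai--Milgram theorem. Here every nonempty digraph counts as strongly $0$-connected.

\begin{corollary}
Let $k\in\mathbb N$ and $0\le r\le k$. Every strongly $r$-connected digraph $D$ with $\alpha(D)\le k$ has a vertex partition into at most $k-r$ paths and at most $f(k)$ cycles.
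\end{corollary}

\begin{proof}
Add $k-r$ new vertices, and join each of them to every other vertex in both directions. Deleting fewer than $k$ vertices either leaves a new vertex or deletes fewer than $r$ old ones. Hence the new digraph is strongly $k$-connected, and its independence number is at most $k$. Apply Theorem \ref{thm:main} and delete the new vertices from the cycle factor.
\end{proof}

Section 2 fixes the notation and proves four lemmas. Theorem \ref{thm:main} is proved in the four subsections of Section 3, and Section 4 discusses its sharpness.

\section{Preliminaries and tools}

\subsection{Basic terminology}

Digraphs are finite and have no parallel arcs, but cycles of length two are allowed. Loops occur only in Lemma \ref{lem:search} and in the auxiliary digraph to which it is applied, where a loop counts as a cycle. Paths, walks and cycles are directed, and their \emph{length} is their number of arcs. A path may consist of a single vertex. A \emph{path factor} is a collection of disjoint paths covering all vertices. We write $[k]=\{1,\dots,k\}$, and use $N^+(v)$, $d^+(v)$ and $d^-(v)$ for the out-neighborhood, out-degree and in-degree of $v$. Two vertices are \emph{adjacent} if there is an arc between them in some direction.

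A path $v_1\cdots v_m$ of $D$ is \emph{shortcut-free} if $D$ has no arc $v_iv_j$ with $j\ge i+2$. It is \emph{closable} if $m\ge2$ and $v_mv_1\in A(D)$. Every subpath of a shortcut-free path is shortcut-free.

A \emph{one-way pair} of $D$ is a pair $(X,Y)$ of disjoint nonempty vertex sets with no arc from $X$ to $Y$. Its \emph{separator} is $V(D)\setminus(X\cup Y)$, and its \emph{order} is the size of the separator. A digraph with more than $k$ vertices is strongly $k$-connected if and only if it has no one-way pair of order less than $k$.

\subsection{Some lemmas}

We use two classical theorems. The first is a form of Menger's theorem (see \cite{BG}).

\begin{theorem}\label{thm:Menger}
If $x,y$ are distinct vertices of a strongly $k$-connected digraph, then there are $k$ internally disjoint paths from $x$ to $y$.
\end{theorem}

\begin{theorem}\label{thm:GM}
\cite{GM} Every digraph $D$ has a path factor with at most $\alpha(D)$ paths.
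\end{theorem}

\begin{lemma}\label{lem:Turan}
Let $G$ be a digraph of order $n\ge1$ with $\alpha(G)\le k$. Then $G$ has a vertex $u$ with $1+d^-(u)\ge n/(2k)$ and a vertex $v$ with $1+d^+(v)\ge n/(2k)$.
\end{lemma}

\begin{proof}
By Tur\'an's theorem, $G$ has at least $n(n-k)/(2k)$ arcs. So the average in-degree and the average out-degree are at least $n/(2k)-1/2$.
\end{proof}

The next lemma provides a small almost dominating set. K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP} used such sets in tournaments, and Zhou and Gao \cite[Lemmas 2.7 and 2.8]{ZG} extended them to digraphs of bounded independence number. We follow the argument of Zhou and Gao, but need a version with no assumption on the minimum degree. Throughout the paper, let
\[
c=\lceil 2k\ln(2k)\rceil\qquad\text{and}\qquad b=k(c+1).
\]

\begin{lemma}\label{lem:dom}
Every digraph $G$ with $\alpha(G)\le k$ has a set $B$ of at most $b$ vertices with the following property. If $v\in V(G)\setminus B$ and $S\subseteq V(G)\setminus(B\cup\{v\})$ satisfy $|S|<d^+(v)/2$, then $G-S$ has a path of length at most $k+1$ from $v$ to $B$ with no internal vertex in $B$.
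\end{lemma}

\begin{proof}
For as long as possible, choose $w_i$ to have the smallest out-degree in $G$ among the vertices that are distinct from and not adjacent to $w_1,\dots,w_{i-1}$. This gives an independent set $\{w_1,\dots,w_a\}$, so $a\le k$. The numbers $d_i=d^+(w_i)$ satisfy $d_1\le\dots\le d_a$.

Fix $i\in[a]$, and start with $E_i=N^+(w_i)$ and $I_i=\emptyset$. Repeat the following step $c$ times, stopping if $E_i$ becomes empty. Choose a vertex $u$ of maximum in-degree in $G[E_i]$, add it to $I_i$, and delete $u$ and its in-neighbors from $E_i$. By Lemma \ref{lem:Turan}, at the end we have
\begin{equation}\label{eq:E}
|E_i|\le\Big(1-\frac1{2k}\Big)^c d_i\le\frac{d_i}{2k}.
\end{equation}
Let $B=\bigcup_{i\in[a]}(\{w_i\}\cup I_i)$. Then $|B|\le b$.

Call a vertex \emph{bad} if it is outside $B$ and has no out-neighbor in $B$. For a vertex $u$, let $r(u)$ be the number of indices $i$ with $d_i\le d^+(u)$. Suppose that $u$ is bad, and let $i$ be the least index such that $w_i$ is adjacent to $u$. Then $u$ was a candidate for $w_i$, so $d_i\le d^+(u)$. Also $u\in N^+(w_i)$, and $u$ was never deleted from $E_i$. Thus
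\begin{equation}\label{eq:bad}
\text{every bad vertex $u$ lies in }E_1\cup\dots\cup E_{r(u)}.
\end{equation}

Let $v_0=v$. Suppose that $v_j$ is bad and $d^+(v_j)\ge d^+(v)$. By \eqref{eq:E}, the set $S\cup E_1\cup\dots\cup E_{r(v_j)}$ has fewer than $d^+(v_j)$ vertices, so $v_j$ has an out-neighbor $v_{j+1}$ outside it. If $v_{j+1}$ is bad, then \eqref{eq:bad} gives $r(v_{j+1})>r(v_j)$. In particular $d^+(v_{j+1})>d^+(v_j)$, and we can continue. As $1\le r(u)\le k$ for every bad $u$, we reach a vertex $v_j$ with $j\le k$ that is not bad. None of $v_0,\dots,v_j$ lies in $B$, and $v_j$ has an out-neighbor in $B$. This gives the required path.
\end{proof}

A shortcut-free path can be covered almost entirely by a few disjoint cycles. The proof is a greedy argument in the spirit of P\'osa \cite{Po}.

\begin{lemma}\label{lem:pieces}
If $\alpha(D)\le k$, then every shortcut-free path of $D$ can be divided into at most $2k$ consecutive subpaths, each of which is closable or a single vertex.
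\end{lemma}

\begin{proof}
Let $u_1$ be the first vertex of the path. End the first subpath at the last in-neighbor of $u_1$ on the path, or at $u_1$ if there is none. Repeat this with the rest of the path, and let $u_1,\dots,u_m$ be the first vertices of the resulting subpaths. By construction, there is no arc $u_ju_i$ with $j>i$. There is no arc $u_iu_j$ with $j\ge i+2$, because the path is shortcut-free. Hence $\{u_1,u_3,u_5,\dots\}$ is independent, and $m\le2k$.
\end{proof}

The last lemma turns a path factor into a cycle factor while controlling where the cycles lie. Its proof combines an alternating path search with the exchange step of Gallai and Milgram.

\begin{lemma}\label{lem:search}
Let $G$ be a digraph, possibly with loops, let $\mathcal F_0$ be a path factor of $G$, and let $\Omega\subseteq V(G)$. Suppose that the following hold.

\noindent (i) Every set of pairwise non-adjacent loopless vertices has size at most $k$.

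\noindent (ii) $\Omega$ contains every vertex with a loop and all initial and terminal vertices of $\mathcal F_0$.

\noindent (iii) If $t$ is a terminal vertex of $\mathcal F_0$, $s$ is an initial vertex of $\mathcal F_0$, and $S\subseteq V(G)\setminus\{s,t\}$ has size less than $k$, then $G[\Omega]-S$ has a walk of positive length from $t$ to $s$.

\noindent Then $G$ has a cycle factor in which every cycle meets $\Omega$.
\end{lemma}

\begin{proof}
Call a spanning subdigraph $F$ of $G$ \emph{admissible} if it consists of disjoint paths and cycles, each of its cycles meets $\Omega$, and each of its paths starts at an initial vertex of $\mathcal F_0$ and ends at a terminal vertex of $\mathcal F_0$. Clearly $\mathcal F_0$ is admissible. Choose an admissible $F$ with the fewest paths, and suppose for a contradiction that $F$ has a path. Let $t$ be the terminal vertex of this path. We write $v^-$ and $v^+$ for the predecessor and successor of $v$ in $F$, when they exist.

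We grow a set $X=\{x_0,x_1,\dots\}$, starting with $x_0=t$. A vertex of $X$ is \emph{leading} if it has no predecessor in $X$. An arc $uv$ of $G$ is \emph{available} if $u\in X$, the vertex $v$ has no predecessor in $X$, and
\begin{center}
either $v\in\Omega$, or both $u$ and $v$ are leading.
\end{center}
While there is an available arc $uv$, choose one. If $v$ is an initial vertex of $F$, stop. Otherwise add $v^-$ to $X$ as its next element, and call $u$ the \emph{parent} of $v^-$. The process ends in one of two ways.

\medskip
\textbf{Case 1.} No arc is available.

Let $Z$ be the set of leading vertices. An arc or a loop inside $Z$ would be available, so $|Z|\le k$ by (i). Every vertex of $X\setminus\{t\}$ has a successor, while $t$ has none. Let
\[
S=\{x^+:x\in X\setminus\{t\}\}\setminus X.
\]
The map $x\mapsto x^+$ is a bijection from $X\setminus\{t\}$ to $(X\setminus Z)\cup S$. Therefore $|S|=|Z|-1<k$.

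Let $s$ be an initial vertex of $F$. Neither $t$ nor $s$ lies in $S$, so (iii) gives a walk of positive length from $t$ to $s$ in $G[\Omega]-S$. Let $uv$ be an arc of this walk with $u\in X$. As $v\in\Omega$ and $uv$ is not available, $v$ has a predecessor in $X$. Hence $v\in X\cup S$, and so $v\in X$. By induction along the walk, $s$ has a predecessor in $X$. This is impossible, since $s$ is an initial vertex.

\medskip
\textbf{Case 2.} We stop at an available arc $us$, where $s$ is an initial vertex of $F$.

Following parents back from $u$ gives distinct vertices $t=u_0,u_1,\dots,u_m=u$, where $u_{j-1}$ is the parent of $u_j$. Obtain $F'$ from $F$ by replacing $u_ju_j^+$ with $u_{j-1}u_j^+$ for each $j\in[m]$, and then adding $u_ms$. The out-degree of $t$ and the in-degree of $s$ rise from $0$ to $1$, and no other degree changes. So $F'$ has one path fewer than $F$, and no new initial or terminal vertex. It remains to show that every cycle of $F'$ meets $\Omega$.

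For $v\in V(G)$, put $\sigma(v)=i$ if $v^-=x_i$, and put $\sigma(v)=\infty$ if $v$ has no predecessor in the final set $X$. Suppose that a cycle $C$ of $F'$ avoids $\Omega$, and let $yz$ be an arc of $C$. By (ii), we have $y\ne z$ and $z\ne s$.

First suppose that $yz$ is not an arc of $F$. Then it was used to add $z^-=x_i$ to $X$, for some $i$. Since $z\notin\Omega$, the vertex $y$ was leading just before this step, and so $\sigma(y)\ge i$. Moreover $\sigma(y)\ne i$, as $y\ne z$. Thus $\sigma(y)>\sigma(z)$.

Next suppose that $yz$ is an arc of $F$. We claim that $\sigma(y)\ge\sigma(z)$, which is clear if $\sigma(y)=\infty$. If $\sigma(y)=i<\infty$, then $x_i=y^-$ was added by means of an available arc with head $y$. Since $y\notin\Omega$, the vertex $y$ was leading at that time. Hence $y=x_j$ for some $j<i$, and $\sigma(z)=j<\sigma(y)$.

So $\sigma$ never increases along $C$, and it decreases strictly on each arc that is not in $F$. It follows that $C$ is a cycle of $F$, and therefore meets $\Omega$, a contradiction. Hence $F'$ is admissible, contrary to the choice of $F$.
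\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\textbf{Outline of the proof.} Let $D$ be strongly $k$-connected with $\alpha(D)\le k$. By Theorem \ref{thm:GM} and Lemma \ref{lem:search}, it would be enough to find a small set $\Omega$ that contains the ends of a path factor and keeps them $k$-connected to one another. There are three difficulties.

$\bullet$ The diameter of $D$ may be arbitrarily large, so $\Omega$ has to contain long paths. We make these paths shortcut-free, divide them by Lemma \ref{lem:pieces}, and contract each closable subpath to a vertex with a loop. Such a vertex does not count in condition (i) of Lemma \ref{lem:search}, so the contraction costs no connectivity.

$\bullet$ The path factor has to contain the long paths, so we know its ends only after the long paths have been chosen. We therefore begin with a small set $W$ to which every vertex is robustly joined by short paths, and use long paths only between vertices of $W$.

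$\bullet$ Long paths that serve different pairs of $W$ may meet and separate arbitrarily often. We use uncrossing and the bound on $\alpha(D)$ to reroute them so that this happens at few vertices.

The proof has four steps.

$(a)$ Constructing $W$ (Claim \ref{cl:W}).

$(b)$ Finding a strongly $k$-connected digraph with little branching outside $W$ (Claim \ref{cl:T}).

$(c)$ Extracting a small family of disjoint long paths (Claim \ref{cl:P}).

$(d)$ Contracting and applying Lemma \ref{lem:search} (Claim \ref{cl:G}).

\subsection{Construction of the dominating set}

\begin{definition}
An ordered pair $(u,v)$ of distinct vertices is firm if $uv\in A(D)$, or if $D$ has $k$ internally disjoint paths from $u$ to $v$, each of length at most $k+1$.
\end{definition}

\begin{claim}\label{cl:W}
There is a set $W\subseteq V(D)$ with $k+1\le|W|\le15k^3b$ such that, for every $v\notin W$, at least $k$ vertices $w\in W$ make $(v,w)$ firm, and at least $k$ vertices $w\in W$ make $(w,v)$ firm.
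\end{claim}

\begin{proof}
For $j=1,\dots,k$ in turn, apply Lemma \ref{lem:dom} to $G_j=D-(B_1\cup\dots\cup B_{j-1})$ to obtain a set $B_j$. Let $U$ be the set of vertices of out-degree less than $3k^2b$ in $D$. Lemma \ref{lem:Turan}, applied to $D[U]$, gives $|U|\le6k^3b$. So the set $W^+=U\cup B_1\cup\dots\cup B_k$ has at most $7k^3b$ vertices.

Let $v\notin W^+$ and $j\in[k]$. We show that $(v,w)$ is firm for some $w\in B_j$, and we may assume that $v$ has no out-neighbor in $B_j$. The out-degree of $v$ in $G_j$ is at least $3k^2b-(k-1)b>2k^2b$. Apply Lemma \ref{lem:dom} $kb$ times, each time taking $S$ to be the set of internal vertices of the paths found earlier. Each path has at most $k$ internal vertices, so $|S|<k^2b$ throughout. We obtain $kb$ internally disjoint paths of length at most $k+1$ from $v$ to $B_j$. At least $k$ of them end at the same vertex $w$, as required. The sets $B_j$ are disjoint, so this gives $k$ distinct vertices $w$.

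Define $W^-$ in the same way with all arcs reversed. Let $W$ be the union of $W^+$, $W^-$ and any $k+1$ vertices of $D$.
\end{proof}

Write $h=|W|$. Obtain $D^+$ from $D$ by adding the arc $uv$ for every firm pair $(u,v)$ with $uv\notin A(D)$ and $\{u,v\}\cap W\ne\emptyset$. We call the added arcs \emph{virtual}. The digraph $D^+$ is strongly $k$-connected, and
\begin{equation}\label{eq:plus}
\text{in $D^+$, each vertex outside $W$ has $k$ out-neighbors and $k$ in-neighbors in $W$.}
\end{equation}

\subsection{Reduction of the branching}

The first half of the next proof uses the uncrossing of one-way pairs, as in Frank and Jord\'an \cite{FJ}.

\begin{claim}\label{cl:T}
There are a set $T\supseteq W$ with $|T|\le3k^3h^4$ and a strongly $k$-connected spanning subdigraph $H$ of $D^+$ such that

\noindent (H1) $H$ contains every arc of $D^+$ whose tail is in $T$ or whose head is in $W$, and

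\noindent (H2) every vertex outside $T$ has at most one out-neighbor in $H$ outside $W$.
\end{claim}

\begin{proof}
Apart from the bound on $|T|$, all requirements are met by $T=V(D)$ and $H=D^+$. Choose $T$ and $H$ meeting these requirements with $|T|$ as small as possible.

\medskip
\textbf{Step 1.} For every $v\in T\setminus W$, the digraph $H$ has one-way pairs $(X_v,Y_v)$ and $(X'_v,Y'_v)$ of order exactly $k$ such that $v$ lies in both separators, each of the four sets meets $W$, and $Y_v\cap Y'_v=\emptyset$.

\medskip
Obtain $H_v$ from $H$ by deleting all arcs from $v$ to $V(D)\setminus W$. Call a one-way pair of $H_v$ \emph{deficient} if its order is less than $k$. There is a deficient pair, as otherwise we could replace $T$ and $H$ by $T\setminus\{v\}$ and $H_v$.

Let $(X,Y)$ be deficient. Since $H$ is strongly $k$-connected, $v\in X$, and $Y$ contains an out-neighbor $u\notin W$ of $v$ in $H$. By \eqref{eq:plus} and (H1), in $H_v$ the vertex $v$ has $k$ out-neighbors in $W$ and $u$ has $k$ in-neighbors in $W$. The separator has fewer than $k$ vertices, so both $X$ and $Y$ meet $W$. In particular, $(X\setminus\{v\},Y)$ is a one-way pair of $H$. Its order is at least $k$, and hence every deficient pair has order exactly $k-1$.

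Suppose that $Y\cap Y'\ne\emptyset$ for all deficient pairs $(X,Y)$ and $(X',Y')$. Choose a deficient pair $(X,Y)$ with $|Y|$ minimum, and let $(X',Y')$ be any deficient pair. As $v\in X\cap X'$, both
\[
(X\cap X',\,Y\cup Y')\qquad\text{and}\qquad(X\cup X',\,Y\cap Y')
\]
are one-way pairs of $H_v$. Their orders sum to $2(k-1)$, and each is at least $k-1$. So both pairs are deficient, and the minimality of $|Y|$ gives $Y\subseteq Y'$. Now let $u\in Y$ be an out-neighbor of $v$ in $H$. For every deficient pair, the arc $vu$ goes from its first set to its second. Hence $H_v+vu$ is strongly $k$-connected, and we could replace $T$ and $H$ by $T\setminus\{v\}$ and $H_v+vu$, a contradiction.

Thus there are deficient pairs $(X,Y)$ and $(X',Y')$ with $Y\cap Y'=\emptyset$. Moving $v$ into both separators completes Step 1.

\medskip
\textbf{Step 2.} $|T\setminus W|\le2k^3h^4$.

\medskip
Using Theorem \ref{thm:Menger}, fix $k$ internally disjoint paths of $H$ from $x$ to $y$ for every ordered pair $(x,y)$ of distinct vertices of $W$. Let $\mathcal R$ be the family of all these paths, so $|\mathcal R|\le kh^2$.

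Let $v\in T\setminus W$, and choose $x\in X_v\cap W$ and $y\in Y_v\cap W$. Each of the $k$ fixed paths from $x$ to $y$ meets the separator of $(X_v,Y_v)$, which has exactly $k$ vertices. So one of these paths, say $R_v$, meets the separator in $v$ alone. The vertices before $v$ on $R_v$ lie in $X_v$, and those after $v$ lie in $Y_v$. Define $R'_v$ from $(X'_v,Y'_v)$ in the same way.

Fix $R,R'\in\mathcal R$. Let $v_1,\dots,v_m$ be the vertices $v\in T\setminus W$ with $R_v=R$ and $R'_v=R'$, listed in their order along $R$. If $i<j$, then $v_j\in Y_{v_i}$. Hence $v_j\notin Y'_{v_i}$, and so $v_j$ comes before $v_i$ on $R'$. Thus $R'$ visits $v_1,\dots,v_m$ in the reverse order. Consequently, whenever $i<l<j$, we have
\[
v_i\in X_{v_l},\quad v_j\in Y_{v_l}\qquad\text{and}\qquad v_j\in X'_{v_l},\quad v_i\in Y'_{v_l}.
\]
So neither $v_iv_j$ nor $v_jv_i$ is an arc of $H$. Since $v_i,v_j\in T$, it follows from (H1) that they are not adjacent in $D$. Therefore $\{v_1,v_3,v_5,\dots\}$ is independent in $D$, and $m\le2k$. Summing over $R$ and $R'$ gives $|T\setminus W|\le2k(kh^2)^2$. This proves Step 2, and $|T|\le h+2k^3h^4\le3k^3h^4$ follows.
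\end{proof}

\subsection{Construction of the long paths}

Put $q=6k^4h^6$.

\begin{claim}\label{cl:P}
There are a set $K\supseteq W$ with $|K|\le3q$, a family $\mathcal P$ of at most $3q$ disjoint shortcut-free paths of $D-K$, and a set $J_0$ of at most $q$ virtual arcs with both ends in $K$, such that the following holds. For all distinct $x,y\in W$, there are $k$ internally disjoint paths from $x$ to $y$ in $D^+$, each of which

\noindent (i) is a concatenation of vertices of $K$ and whole members of $\mathcal P$, and

\noindent (ii) uses no virtual arc outside $J_0$.
\end{claim}

\begin{proof}
Let $N\subseteq H$ be the union of the paths in the family $\mathcal R$ defined above. Call an arc of $N$ \emph{special} if its tail is in $T$ or its head is in $W$. A path has at most $|T|+h\le2|T|$ special arcs, so $N$ has at most $2kh^2|T|\le q$ special arcs. Every virtual arc of $N$ has an end in $W\subseteq T$, and is therefore special. Let $J_0$ be the set of virtual arcs of $N$.

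By (H2), each vertex is the tail of at most one non-special arc. Hence $|A(N)|\le|V(N)|+q$. Every vertex of $N$ has in-degree at least one in $N$, so at most $q$ vertices have in-degree at least two. Let $K$ consist of these vertices and the ends of the special arcs. Then $W\subseteq K$ and $|K|\le3q$.

Each vertex of $N-K$ has in-degree and out-degree exactly one in $N$, and lies on a path of $N$ that starts in $W$. So $N-K$ is a union of disjoint paths of $D$. Each of them is entered by a non-special arc with tail in $K$, and hence there are at most $|K|$ of them. A member of $\mathcal R$ that meets one of these paths contains all of it.

Replace each path $P$ of $N-K$ by a shortest path of $D[V(P)]$ with the same initial and terminal vertices, and let $\mathcal P$ be the resulting family. Its members are shortcut-free. Making the same replacements in the members of $\mathcal R$ gives the required paths.
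\end{proof}

\subsection{Construction of the cycle factor}

By Theorem \ref{thm:GM}, the vertices outside the members of $\mathcal P$ can be partitioned into at most $k$ paths of $D$. Together with $\mathcal P$, these form a path factor $\mathcal F$ of $D$. Let $L$ be the set of its initial and terminal vertices. Then $|L|\le2(3q+k)\le8q$.

For each $v\in L\setminus W$, use \eqref{eq:plus} to choose $k$ arcs of $D^+$ from $v$ to $W$ and $k$ arcs of $D^+$ from $W$ to $v$. Let $J$ consist of these arcs and the arcs of $J_0$, so $|J|\le17kq$. For each virtual arc $uv\in J$, fix $k$ internally disjoint paths of $D$ from $u$ to $v$ of length at most $k+1$, and call them the \emph{substitutes} of $uv$. Let $\Omega_0$ be the union of $K$, $L$ and the vertex sets of all substitutes. The substitutes of one arc have at most $k^2$ internal vertices in total, so
\begin{equation}\label{eq:O0}
|\Omega_0|\le3q+8q+17k^3q\le28k^3q.
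\end{equation}

Delete the vertices of $\Omega_0$ from the members of $\mathcal P$. Each maximal subpath that remains is preceded on its member of $\mathcal P$ by a vertex of $\Omega_0$, so there are at most $|\Omega_0|$ such subpaths. By Lemma \ref{lem:pieces}, they can be divided into at most $2k|\Omega_0|$ subpaths in total, each closable or a single vertex. We call these the \emph{pieces}.

Define an auxiliary digraph $G$ as follows. Its vertices are the closable pieces, together with the vertices of $D$ that lie in no closable piece, which we regard as paths of length zero. There is an arc $PQ$ in $G$ if $D$ has an arc from the terminal vertex of $P$ to the initial vertex of $Q$. We allow $P=Q$, so the vertices with a loop are exactly the closable pieces.

Every piece is a subpath of a member of $\mathcal F$, and no piece meets $L$. Hence $\mathcal F$ gives a path factor $\mathcal F_0$ of $G$ with the same initial and terminal vertices. Let $\Omega\subseteq V(G)$ consist of the vertices of $\Omega_0$ and all the pieces. By \eqref{eq:O0},
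\begin{equation}\label{eq:O}
|\Omega|\le(2k+1)|\Omega_0|\le84k^4q=504k^8h^6.
\end{equation}

\begin{claim}\label{cl:G}
$G$, $\mathcal F_0$ and $\Omega$ satisfy the hypotheses of Lemma \ref{lem:search}.
\end{claim}

\begin{proof}
The loopless vertices of $G$ are vertices of $D$, and they induce the same digraph in $G$ as in $D$. This gives (i). Condition (ii) holds by construction.

For (iii), let $t$, $s$ and $S$ be as in the lemma. Obtain $S'\subseteq V(D)$ from $S$ by replacing each closable piece with its initial vertex. Then $|S'|<k$ and $s,t\notin S'$. By the choice of $J$, there is $x\in W\setminus S'$ with $x=t$ or $tx\in J$, and there is $y\in W\setminus S'$ with $y=s$ or $ys\in J$. Since $h\ge k+1$, there is also a vertex $z\in W\setminus S'$ with $z\ne t$.

Among the paths supplied by Claim \ref{cl:P}, choose one from $x$ to $z$ and one from $z$ to $y$ that avoid $S'$, using a path of length zero when the two ends coincide. Together with the arcs $tx$ and $ys$ where needed, they form a walk from $t$ to $s$ through $z$ in $D^+-S'$. Each virtual arc of this walk belongs to $J$, and at least one of its $k$ substitutes avoids $S'$. Replacing the virtual arcs by such substitutes gives a walk $M$ in $D-S'$.

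Every vertex of $M$ lies in $\Omega_0$ or in a piece. The pieces are disjoint from $\Omega_0$, so $M$ meets a piece only while traversing a whole member of $\mathcal P$. It then traverses the whole piece, including its initial vertex. Therefore $M$ corresponds to a walk from $t$ to $s$ in $G[\Omega]-S$. This walk has positive length, because it contains both $t$ and $z$.
\end{proof}

By Claim \ref{cl:G} and Lemma \ref{lem:search}, the digraph $G$ has a cycle factor with at most $|\Omega|$ cycles. Expanding the closable pieces turns it into a cycle factor of $D$ with the same number of cycles; a loop becomes its piece together with the closing arc. Finally, $h\le15k^3b=O(k^5\log(2k))$, so \eqref{eq:O} gives $|\Omega|=O(k^{38}\log^6(2k))$. This proves Theorem \ref{thm:main}. \hfill$\Box$

\section{Concluding remark}

For $k\ge2$, the complete bipartite digraph with parts of sizes $k-1$ and $k$ has no cycle factor, so connectivity $k$ is needed in Theorem \ref{thm:main}. It is still needed when a cycle factor is known to exist.

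\begin{proposition}\label{prop:sharp}
For all $k\ge2$ and $m\ge1$, there is a strongly $(k-1)$-connected digraph $D$ with $\alpha(D)=k$ that has a cycle factor, but has none with fewer than $m$ cycles.
\end{proposition}

\begin{proof}
Let $Q$ be the tournament made of directed triangles $C_1,\dots,C_m$, with all arcs directed from $C_i$ to $C_j$ for $i<j$. Take $k$ disjoint copies of $Q$ and a set $U$ of $k-1$ further vertices, each joined to every other vertex in both directions. The resulting digraph $D$ is strongly $(k-1)$-connected and has $\alpha(D)=k$. Inserting the vertices of $U$ into distinct triangles gives a cycle factor.

In any cycle factor, at most $k-1$ arcs leave $U$. So some copy of $Q$ is entered by no arc of the factor, and is covered by cycles lying inside it. These cycles must be its $m$ triangles.
\end{proof}

We have not tried to optimize the exponent in Theorem \ref{thm:main}. Our bound counts every vertex of $\Omega$ as a possible cycle, and the truth may be much smaller.

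\begin{problem}
Does every strongly $k$-connected digraph $D$ with $\alpha(D)\le k$ have a cycle factor with at most $k$ cycles? Is the number of cycles even bounded by an absolute constant?
\end{problem}

\end{document}
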